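\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact Sampling of the Maximum of a Random Walk Over an Arbitrary Boundary With a Bounded Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact sampler for $\max_{n\ge0}\{S_n-g(n)\}$ and for the first passage time over $g$. Here $S_n$ is a random walk whose increments have mean zero and unit variance, and $g$ is any boundary that dominates a fixed multiple of $\sqrt{n\log\log n}$ after time $N$. The increments need a uniform component and a moment of order $p>2$. Their law is otherwise unknown and is accessed through queries, such as evaluations of a density. The expected number of queries is bounded by a constant that depends on neither $g$ nor $N$. The expected running time is $O(\log N\log\log N)$, which is optimal up to the second factor. As an application, we sample the steady-state departure process of a $GI/GI/\infty$ queue with infinite mean service times in finite expected time.
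\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be independent with a common law $\mu$ of mean $0$ and variance $1$, and put $S_0=0$, $S_n=X_1+\dots+X_n$. A \emph{boundary} is any function $g:\{0,1,\dots\}\to(-\infty,\infty]$ with $g(0)=0$. We wish to sample
\[
M_g=\max_{n\ge0}\{S_n-g(n)\},\qquad T_g=\inf\{n\ge1:S_n>g(n)\},
\]
and the first time $\tau_g$ at which the maximum is attained. Our knowledge of $\mu$ is limited to the following.

\begin{assumption}\label{A}
We are given $p\in(2,3]$, $\epsilon\in(0,1)$, $K<\infty$ and a bounded interval $J$ such that $\mu=\epsilon\nu+\rho$. Here $\nu$ is uniform on $J$ and $\rho$ is an unknown positive measure with $\int(1+|x|)^p\rho(dx)\le K$. A \emph{query} returns an independent point with law $K^{-1}(1+|x|)^p\rho(dx)$, and returns nothing with the remaining probability.
\end{assumption}

For example, suppose $\mu$ has a density that is bounded below on an interval and bounded above by a multiple of $(1+|x|)^{-q}$, $q>3$, with known bounds. Then one rejection step, using one evaluation of the density, implements a query. Likewise, if $X_1$ is a black-box variable with a known bound minus an independent exponential variable of known rate, as in the $M/G/1$ queue, then one draw from the black box implements a query.

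We charge unit time for a query, a uniform or normal variate, and an elementary operation on real numbers. We also charge unit time for a \emph{lookup} of $\min_{n\in I}g(n)$ over an interval $I$. For monotone or concave $g$, a lookup only needs the endpoints of $I$.

\begin{theorem}\label{main}
There are constants $C_0$ and $C$, depending only on $(p,\epsilon,J,K)$, and an algorithm with the following properties under Assumption \ref{A}.
\begin{enumerate}
\item[(a)] Let $g$ be any boundary and $N\ge16$ an integer such that
\begin{equation}\label{growth}
g(n)\ge C_0\sqrt{n\log\log n}\quad\text{for all }n>N.
\end{equation}
The algorithm returns an exact sample of $(M_g,\tau_g,T_g)$, with $S_{T_g}$ if $T_g<\infty$. It makes at most $C$ queries on average, and its expected running time is at most $C\log N\log\log N$.
\item[(b)] After an initialization of expected cost at most $C$, it returns $S_n$, for the same walk, at any adaptively chosen times $n$. Given the past, each request takes on average at most $C$ queries and $C\log(n+2)$ time.
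\end{enumerate}
\end{theorem}

Nothing is assumed about $g$ up to time $N$, and taking $g=\infty$ after $N$ gives every finite horizon problem. By the law of the iterated logarithm, only the constant in \eqref{growth} could be lowered. Section \ref{sec:lower} shows that the bound on queries fails without the known variance, the weighted queries or the uniform component, and that order $\log N$ time is necessary.

Exact samplers for linear boundaries were given by Ensor and Glynn \cite{EG} for light tails, by Blanchet and Chen \cite{BC} in several dimensions, and by Blanchet and Wallwater \cite{BW} for heavy tails. Blanchet, Dong and Liu \cite{BDL} treated $g(n)=n^{1/2+\eta}$, $0<\eta<1/2$, for increments with a known moment generating function and exponentially tilted laws that can be sampled. These methods generate the walk one step at a time. The expected length of the path in Procedure A of \cite{BDL} is at least exponential in $1/\eta$. For the same boundary, Theorem \ref{main} gives expected time $O(\eta^{-1}\log^2(2/\eta))$ and a number of queries that is bounded uniformly in $\eta$. Unlike \cite{BDL}, we need a uniform component, so lattice laws are not covered. Our constants are large, and we make no claim about practical speed.

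General boundaries arise in queueing. With i.i.d.\ input and a deterministic, time-varying service capacity, the backlog of a single server is $M_g$, where $g$ is the cumulative spare capacity counted backwards in time. The boundary $g(n)=\eta n$ gives the stationary $GI/GI/1$ waiting time, which we therefore sample with a number of queries that stays bounded in heavy traffic. Another application concerns the departure process of an infinite server queue with infinite mean service times. The sampler of \cite{BDL} covers Pareto service times of index in $(1/2,1)$ and has infinite expected running time, which its authors suggest may be unavoidable. Under Assumption \ref{A} we obtain finite expected time for every positive index.

Several known methods skip steps of a walk whose law is explicitly available. Devroye \cite{Dev} samples a single sum in constant expected time. Recursive splitting gives access to walks with tractable bridges \cite{BRY,MWXO}, and Bodini and Durand \cite{BoD} sample the first passage of a lattice walk across a line in polylogarithmic time. We are not aware of an earlier sampler that skips steps for a general boundary, or of one whose number of queries is independent of the horizon.

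Our construction borrows several ideas. Refining from coarse to fine scales goes back to L\'evy and to Koml\'os, Major and Tusn\'ady \cite{KMT}. Locating finitely many exceptional blocks in advance is the record-breaker idea of \cite{BD,BDL}, and certified tubes are used in $\varepsilon$-strong simulation \cite{BPR}. The contraction in Section \ref{sec:step} is an algorithmic form of the renormalization proof of the central limit theorem (see \cite{Ott}), started by splitting off a smooth component (see \cite{BCP}). Blanchet, Jin and Liu \cite{BJL} use a query model, bounded unbiased density estimators and subcritical recursion for diffusions. Grill, Valko and Munos \cite{GVM} search for the maximum of a driftless Brownian motion by bounding the number of near-maximal points. Lemma \ref{iso} is a bound of that type which holds uniformly over all boundaries.

Section \ref{sec:alg} develops the algorithm. Section \ref{sec:time} analyzes its running time and gives the lower bounds, and Section \ref{sec:queue} treats the infinite server queue.

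\section{Sampling strategy and construction of the algorithm}\label{sec:alg}

We describe a long stretch of the walk by its total increment alone, and generate its interior only when needed. Outside a rare event, the total will have an explicit density that does not depend on $\mu$, and the stretch will stay in a known tube.

A routine \emph{samples a finite measure $\lambda$ at scale $t$} if its output has law $\lambda/t$ and it fails with the remaining probability. The scale can be increased by failing outright. Scales multiply for product measures. They add for sums of measures, by choosing a summand with probability proportional to its scale. If $F$ has an unbiased estimator $\hat F\in[0,t']$, then accepting the output with probability $\hat F/t'$ samples $F\lambda$ at scale $tt'$. We call this \emph{thinning}.

We use parameters $\kappa\ge1$, integers $m\ge16$, $j_0\ge8$, $\ell_0\ge16$, and $D\ge2\sqrt m+1$, which will be fixed in this order. We write $c$ for absolute constants, $c_m$ for constants depending on $m$ and $\kappa$, and $C$ for constants depending on $(p,\epsilon,J,K)$.

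Let $\varphi$ be the standard normal density and $\omega(y)=e^{-y^2/4}$. For $j\ge0$ put $\ell_j=\ell_0m^j$ and $\delta_j=(j+j_0)^{-5}$, define $z_j>0$ by $\varphi(z_j)=2\delta_j\omega(z_j)$, and set
\[
\gamma_j=(\varphi-\delta_j\omega)1_{[-z_j,z_j]},\qquad e_j=\varphi-\gamma_j,\qquad w_j=Dz_j,\qquad b_j=w_j\sqrt{\ell_j}.
\]
Then $\delta_{j+1}\ge\delta_j/2$, the $z_j$ increase, $1\le z_j^2\le C\log(j+2)$, and
\begin{equation}\label{basic}
0\le e_j\le2\delta_j\omega,\qquad \gamma_j\ge\varphi/2\ \text{ on }[-z_j,z_j].
\end{equation}

\paragraph{Records.}
A \emph{block} of level $j$ is a time interval $(k\ell_j,(k+1)\ell_j]$. It is described by a \emph{record} $r$, which has a value $y(r)$ and a width $W(r)$. A \emph{sealed} record consists only of a value in $[-z_j,z_j]$, and has width $w_j$. An \emph{open} record is a \emph{list}, defined as follows.
\begin{itemize}
\item At level $0$, a list consists of increments $x_1,\dots,x_{\ell_0}$, in which those drawn from $\nu$ are marked. We set $y=\ell_0^{-1/2}\sum x_i$ and $W=\ell_0^{-1/2}\sum|x_i|$.
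\item At level $j+1$, a list consists of $m$ records $r_1,\dots,r_m$ of level $j$, its children. We set
\[
y=m^{-1/2}\sum_i y(r_i),\qquad W=m^{-1/2}\Big(\sum_i|y(r_i)|+\max_iW(r_i)\Big).
\]
\end{itemize}
The \emph{size} of a level $j$ record is $s=\max\{1,|y|,W/w_j\}$. An open record is \emph{tame} if $s\le\sqrt m/2$. A list of level $0$ is \emph{admissible} if it has a marked increment and $W\le w_0$. A list of level $j+1$ is admissible if all its children are sealed, or if exactly one is open and that child is tame. In this case
\[
W\le\sqrt m\,z_j+\tfrac12+\tfrac12w_j\le w_{j+1}.
\]
So every admissible list of level $j$ has width at most $w_j$ and size $\bar y:=\max\{1,|y|\}$.

We next define the law $\Lambda_j$ of a list and the law $R_j$ of a record. Under $\Lambda_0$ the marked increments are i.i.d.\ with decomposition $\epsilon\nu+\rho$, and $\Lambda_{j+1}=R_j^{\otimes m}$. The restriction of $\Lambda_j$ to admissible lists has the form $\int Q_j^y\,dy$, where $Q_j^y$ is a finite measure on lists of value $y$, given explicitly below. Let $h_j(y)$ be its mass. We shall prove that $h_j\ge\gamma_j$.

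To obtain a record, draw a list from $\Lambda_j$. If it is admissible, then with probability $\gamma_j(y)/h_j(y)$ erase it and keep only its value, as a sealed record. Thus
\begin{equation}\label{law}
R_j=\gamma_j(y)\,dy+B_j,\qquad
B_j=\Lambda_j|_{\text{inadmissible}}+\int\Big(1-\frac{\gamma_j(y)}{h_j(y)}\Big)Q_j^y\,dy,
\end{equation}
where $B_j$ is the part on open records. To \emph{open} a sealed record of value $y$ is to replace it by a fresh draw from $Q_j^y/h_j(y)$. Opening all sealed records inside $r$, recursively, yields $\ell_j$ increments, the \emph{expansion} of $r$.

\begin{lemma}\label{expand}
Suppose $h_i\ge\gamma_i$ for $i\le j$. The expansion of a record drawn from $R_j$ is i.i.d.\ with law $\mu$. The expansion of any level $j$ record $r$ has sum $y(r)\sqrt{\ell_j}$, and its partial sums are at most $W(r)\sqrt{\ell_j}$ in absolute value.
\end{lemma}

\begin{proof}
Adding $\int(\gamma_j/h_j)(y)\,Q_j^y\,dy$ to $B_j$ gives $\Lambda_j$. So opening undoes sealing in law, and the first claim follows by induction. The second follows by induction from the definitions, because admissible lists have width at most $w_j$.
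\end{proof}

The following result is proved in Sections \ref{sec:step} and \ref{sec:base}.

\begin{proposition}\label{proc}
The parameters can be chosen, depending only on $(p,\epsilon,J,K)$, so that for every $j$ we have $h_j\ge\gamma_j$ and there are two procedures:
\begin{itemize}
\item Procedure $\mathrm A_j$ opens a sealed record of any given value $y\in[-z_j,z_j]$;
\item Procedure $\mathrm B_j$ samples $s^pB_j$ at scale $\kappa\delta_j$.
\end{itemize}
Each takes at most $C$ time and $C2^{-j}$ queries on average, uniformly in $y$.
\end{proposition}

\paragraph{Roots.}
The \emph{roots} are the block $(0,\ell_0]$ and the blocks $(k\ell_j,(k+1)\ell_j]$ with $1\le k<m$ and $j\ge0$. They partition the positive integers, and those of level at most $i$ cover $(0,\ell_{i+1}]$. Give each root an independent record with law $R_j$, where $j$ is its level. By Lemma \ref{expand}, their expansions form the random walk. Our algorithms reveal a finite part of this object.

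A root of level $j$ is open with probability $\beta_j=\int e_j\le4\sqrt\pi\,\delta_j$, so only finitely many roots are open. We find them by Poisson thinning, as in \cite{BNV}. In general, suppose that independent events have computable probabilities $q_n\le\bar q(n)$, where $\bar q$ is decreasing and integrable and its tail integral can be inverted. Treat the finitely many $n$ with $\bar q(n)>1/2$ directly, and throw Poisson points with intensity $2\bar q$. If $(n-1,n]$ is hit, retain $n$ with probability $q_n/P((n-1,n]\text{ is hit})$. This gives the set of events that occur, in finite expected time.

Select roots in this way with probabilities $4\sqrt\pi\,\delta_j$. Declare a selected root open with probability $e_j(U)/(2\delta_j\omega(U))$, where $U$ is centered normal with variance $2$. For an open root, repeat Procedure $\mathrm B_j$, thinned by $s^{-p}$, until it succeeds. A root of level $j$ causes $\beta_j\cdot\kappa\delta_j/\beta_j=\kappa\delta_j$ calls on average, so this whole step has expected cost at most $C$.

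Let $\Xi$ be the sum of $W\sqrt{\ell_j}$ over the open roots. Lemma \ref{expand} gives $|S_n|\le\Xi+m\sum_{j\le i}b_j$ for $n\le\ell_{i+1}$. We can therefore fix $C_0$ so that
\[
|S_n|\le\Xi+(C_0-1)\sqrt{n\log\log n}\quad\text{for all }n\ge16.
\]
Under \eqref{growth}, it follows that
\begin{equation}\label{horizon}
S_n<g(n)\quad\text{for all }n>\max\{N,\Xi^2\}.
\end{equation}

A \emph{piece} is a single increment, or a sealed block not yet opened, that appears in the records drawn so far. The walk is known at the endpoints of all pieces. For a sealed piece $I=(a,a+\ell_j]$, put $G_I=S_a-\min_{n\in I}g(n)$. By Lemma \ref{expand},
\begin{equation}\label{tube}
G_I-b_j\le\max_{n\in I}\{S_n-g(n)\}\le G_I+b_j.
\end{equation}

\noindent\textbf{Algorithm 1.} Sampling $(M_g,\tau_g)$.
\begin{enumerate}
\item[i)] Find the open roots, draw their records and compute $\Xi$.
\item[ii)] Let $i^*$ be the least $i\ge0$ with $\ell_{i+1}\ge\max\{N,\Xi^2\}$. Draw the values of the sealed roots of levels $j\le i^*$, with density proportional to $\gamma_j$.
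\item[iii)] Maintain the largest number $\underline M$ among $0$, the values $S_n-g(n)$ at single increments, and the lower bounds in \eqref{tube}, over all pieces seen so far. For $j=i^*,\dots,0$, go through the sealed pieces $I$ of level $j$, and open $I$ if $G_I+b_j\ge\underline M$.
\item[iv)] Output the largest value of $S_n-g(n)$, and the first time it is attained, among time $0$ and the single increments.
\end{enumerate}

To sample $T_g$, replace steps iii) and iv) by a scan of the pieces from left to right. Skip a sealed piece if $G_I+b_j\le0$, and otherwise open it and scan its contents. Stop at the first single increment with $S_n>g(n)$, and output $\infty$ if there is none. If both searches are run, they share the records already drawn.

\begin{lemma}\label{correct}
Both searches are exact. A block $I=(a,a+\ell_j]$ opened in the search for the maximum satisfies $\max_I\{S_n-g(n)\}\ge M_g-4b_j$. One opened in the search for $T_g$ satisfies $a<T_g$ and $\max_I\{S_n-g(n)\}\ge-2b_j$.
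\end{lemma}

\begin{proof}
By \eqref{horizon}, times beyond $\ell_{i^*+1}$ are irrelevant. Since $\underline M\le M_g$, \eqref{tube} shows that a piece passed over in step iii) contains no maximizer. This proves exactness. It also shows that, while level $j$ is processed, each maximizer is time $0$, a single increment, or a point of a sealed piece of level at most $j$. Hence $\underline M\ge M_g-2b_j$ at that stage, and \eqref{tube} gives the bound. The claims about $T_g$ follow directly from \eqref{horizon} and \eqref{tube}.
\end{proof}

\subsection{Procedures A and B at level $j+1$}\label{sec:step}

Assume that $R_j$ and Procedure $\mathrm B_j$ have been constructed. Abbreviate $\delta=\delta_j$, $\gamma=\gamma_j$, $e=e_j$, $B=B_j$, and $\delta'=\delta_{j+1}$, $Q^y=Q^y_{j+1}$, $h=h_{j+1}$. For a level $j$ record $r$, write $v=y(r)/\sqrt m$. For a function $f$ on $\mathbb R^k$, let
\[
\langle f\rangle(y)=\sqrt m\int f\Big(u_1,\dots,u_{k-1},\sqrt m\,y-\sum_{i<k}u_i\Big)\,du_1\cdots du_{k-1}.
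\]
This is the density of the image of $f(u)\,du$ under $u\mapsto m^{-1/2}\sum u_i$. Thus $\langle\varphi^{\otimes m}\rangle=\varphi$, and $\psi:=\langle\varphi^{\otimes(m-1)}\rangle$ is the centered normal density with variance $1-1/m$. The two kinds of admissible lists give
\begin{equation}\label{h}
h(y)=\langle\gamma^{\otimes m}\rangle(y)+m\int_{\text{tame}}\langle\gamma^{\otimes(m-1)}\rangle(y-v)\,B(dr),
\end{equation}
and $Q^y$ is the measure on lists defined by the same integrals. The Cauchy--Schwarz inequality gives $(y-v)^2/(1-1/m)\ge y^2-mv^2$. Hence, for $|v|\le1$,
\begin{equation}\label{shift}
\psi(y-v)\le c_m\varphi(y),\qquad \langle\omega^{\otimes(m-1)}\rangle(y-v)\le c_m\omega(y).
\end{equation}
By a \emph{bridge} we mean a vector of i.i.d.\ centered normal variables conditioned on its sum. It can be sampled in $O(m)$ operations.

\begin{lemma}\label{trial}
If $j_0$ is large enough, then for every real $y$ there is a routine, called a \emph{trial}, that samples $Q^y$ at scale $2\varphi(y)$. It calls $\mathrm B_j$ at most once, and does so with probability at most $c_m\delta$.
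\end{lemma}

\begin{proof}
For the first term of \eqref{h}, draw a standard bridge with sum $\sqrt m\,y$ and thin by $\prod(\gamma/\varphi)(u_i)$. This has scale $\varphi(y)$.

For the second term, choose the position of the open child uniformly, call $\mathrm B_j$, and thin by $s^{-p}1_{\text{tame}}\psi(y-v)$. Then draw the other $m-1$ values as a standard bridge with sum $\sqrt m(y-v)$, and thin by $\prod(\gamma/\varphi)(u_i)$. By \eqref{shift}, this has scale $c_m\delta\varphi(y)$. Take $j_0$ so large that $c_m\delta\le1$.
\end{proof}

The next lemma is the step that uses the known mean and variance.

\begin{lemma}\label{est}
If $m$ and then $j_0$ are large enough, then for every real $y$, one call of $\mathrm B_j$ and $c_m$ further operations produce $\hat h(y)$ such that
\[
E\hat h(y)=h(y),\qquad |\hat h(y)-\varphi(y)|\le\delta'\omega(y)\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
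Write \eqref{h} as $h=\varphi+\Delta_0+\Delta_1+\Delta_2$, where
\begin{align*}
\Delta_0(y)&=m\int_{\text{tame}}\psi(y-v)\,B(dr)-m\int\psi(y-u/\sqrt m)\,e(u)\,du,\\
\Delta_1(y)&=\langle f_1\rangle(y),\qquad f_1=\gamma^{\otimes m}-\varphi^{\otimes m}+\sum_ie(u_i)\prod_{k\ne i}\varphi(u_k),\\
\Delta_2(y)&=m\int_{\text{tame}}\langle f_2\rangle(y-v)\,B(dr),\qquad f_2=\gamma^{\otimes(m-1)}-\varphi^{\otimes(m-1)}.
\end{align*}
Expanding $\gamma=\varphi-e$ and using \eqref{basic}, we get $|f_1|\le c_m\delta^2\omega^{\otimes m}$ and $|f_2|\le c_m\delta\,\omega^{\otimes(m-1)}$.

For $f$ on $\mathbb R^k$, we estimate $\langle f\rangle(x)$ without bias by $\langle\omega^{\otimes k}\rangle(x)\,(f/\omega^{\otimes k})(U)$, where $U$ is a bridge of variance $2$ normals with sum $\sqrt m\,x$. We estimate an integral $\int F\,dB$ without bias by $\kappa\delta F(r)/s(r)^p$, where $r$ is the output of $\mathrm B_j$, and by $0$ if the call fails. By \eqref{shift}, the resulting estimators of $\Delta_1(y)$ and $\Delta_2(y)$ are bounded by $c_m\delta^2\omega(y)$.

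By Lemma \ref{expand}, the value of a record with law $R_j$ has mean $0$ and variance $1$. It follows from \eqref{law} that $B$ and $e(u)\,du$ have the same moments of orders $0$, $1$ and $2$ in the value. We may therefore subtract the Taylor polynomial $P_y(v)=\psi(y)-v\psi'(y)+v^2\psi''(y)/2$ from both integrands of $\Delta_0$:
\begin{equation}\label{cancel}
\begin{split}
\Delta_0(y)={}&m\int\big[\psi(y-v)1_{\text{tame}}-P_y(v)\big]B(dr)\\
&-m\int\big[\psi(y-u/\sqrt m)-P_y(u/\sqrt m)\big]e(u)\,du.
\end{split}
\end{equation}
For $k\le3$ we have $|\psi^{(k)}(x)|\le ce^{-x^2/3}$, uniformly in $m\ge16$. Since $(y-v)^2/3\ge y^2/4-v^2$, we obtain for all real $v$
\[
|\psi(y-v)-P_y(v)|\le c|v|^3e^{v^2}\omega(y),\qquad |P_y(v)|\le c(1+v^2)\omega(y).
\]
In the first integral of \eqref{cancel} we have $|v|\le s/\sqrt m$. Use the first bound for tame records and the second for the others. As $2<p\le3$, the integrand is at most $c(s/\sqrt m)^p\omega(y)$ in absolute value in both cases. So the first term of \eqref{cancel} has an estimator bounded by $c\kappa m^{1-p/2}\delta\,\omega(y)$. It can share its call of $\mathrm B_j$ with the estimator of $\Delta_2$.

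Estimate the second term by importance sampling, with $u$ centered normal of variance $4$. This estimator is bounded by
\[
cm^{-1/2}\delta\,\omega(y)\,|u|^3e^{u^2/16-u^2/4+u^2/8}\le cm^{-1/2}\delta\,\omega(y).
\]
Altogether, $|\hat h-\varphi|\le(c\kappa m^{1-p/2}+c_m\delta)\,\delta\omega$. Choose $m$ and then $j_0$ so that the factor in parentheses is at most $1/2$.
\end{proof}

For $|y|\le z_{j+1}$, Lemma \ref{est} gives
\begin{equation}\label{pos}
0\le\hat h(y)-\gamma_{j+1}(y)\le2\delta'\omega(y).
\end{equation}
In particular $h\ge\gamma_{j+1}$, so $R_{j+1}$ is well defined.

\medskip
\noindent\textbf{Procedure $\mathrm A_{j+1}$.} Repeat the trial of Lemma \ref{trial} until it succeeds.
\medskip

By \eqref{basic}, a trial succeeds with probability $h(y)/(2\varphi(y))\ge1/4$. For large $j_0$, the procedure therefore calls $\mathrm B_j$ at most once on average.

\medskip
\noindent\textbf{Procedure $\mathrm B_{j+1}$.} Split $s^pB_{j+1}$ into the four parts below. Run the sampler for one part, chosen with probability equal to its scale divided by $\kappa\delta'$. Fail with the remaining probability.
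\begin{enumerate}
\item[i)] \emph{Admissible lists with $|y|\le z_{j+1}$.} Draw $y$ centered normal with variance $4$. Using \eqref{pos}, thin it to the measure $\bar y^p(h-\gamma_{j+1})(y)\,dy$ on $[-z_{j+1},z_{j+1}]$. Then apply $\mathrm A_{j+1}$. The scale is $c\delta'$, and there are at most two calls of $\mathrm B_j$ on average.

\item[ii)] \emph{Admissible lists with $|y|>z_{j+1}$.} Here $\varphi\le2\delta'\omega$. So the same normal proposal samples $2\bar y^p\varphi(y)\,dy$ on this region at scale $c\delta'$. Then run one trial. There is at most one call.

\item[iii)] \emph{Lists with exactly one open child, which is not tame.} Let $s_1>\sqrt m/2$ be the size of that child, and let $\zeta$ be $m^{-1/2}$ times the sum of the sealed values. The list has $|y|\le|\zeta|+s_1/\sqrt m$ and $W\le w_j(1+2s_1/\sqrt m)$. Hence its size satisfies $s\le c(1+|\zeta|)s_1/\sqrt m$.

Choose the position uniformly, call $\mathrm B_j$, and fail if the child is tame. Sample $(1+|\zeta|)^p\psi(\zeta)\,d\zeta$ at scale $c$. Draw the sealed values as a standard bridge with sum $\sqrt m\,\zeta$, thinned by $\prod(\gamma/\varphi)(u_i)$. Finally, thin by $s^p/((1+|\zeta|)s_1)^p\le cm^{-p/2}$. The scale is $c\kappa m^{1-p/2}\delta$, and there is one call.

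\item[iv)] \emph{Lists with at least two open children.} Here $s\le2\sqrt m\prod_is(r_i)$. For a given set of open positions, call $\mathrm B_j$ at those positions, and sample $\max\{1,|u|\}^p\gamma(u)\,du$ at scale $c$ at the others. Thin by $s^p/\prod_is(r_i)^p$. Summed over the possible sets, the scale is $c_m\delta^2$, and there are at most $m$ calls.
\end{enumerate}

Recall that $\delta'\ge\delta/2$. Take $\kappa$ to be a large absolute constant, so that i) and ii) together have probability at most $1/8$. Take $m$ so large that iii) has probability at most $1/8$, and then $j_0$ so large that iv) has probability at most $1/(8m)$. These choices do not depend on $j$, $\ell_0$ or $D$.

Procedure $\mathrm B_{j+1}$ is now well defined and calls $\mathrm B_j$ at most $1/2$ times on average. Records are stored with their values and widths, so its remaining work has mean at most $c_m$. By Wald's identity, the expected time $t_j$ and the expected number of queries $d_j$ of $\mathrm B_j$ satisfy
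\[
t_{j+1}\le c_m+t_j/2,\qquad d_{j+1}\le d_j/2.
\]
This proves Proposition \ref{proc}, once it is known at level $0$.

\subsection{Procedures A and B at level $0$}\label{sec:base}

At this level, any cost bounded in terms of $(p,\epsilon,J,K)$ and the parameters is acceptable. We use Huber's linear Bernoulli factory \cite{Hub}. Given $t>1$, $\theta\in(0,1)$ and a coin of unknown probability $q$ with $tq\le1-\theta$, it produces a coin of probability $tq$. It uses at most $9.5\,t/\theta$ flips on average, and a bounded amount of work per flip.

Thinning queries by $(1+|x|)^{-p}$ gives draws from $\rho/(1-\epsilon)$, and hence from $\Lambda_0$. A \emph{trial} at value $y$ draws a list from $\Lambda_0$ and changes its first marked increment so that the value becomes $y$. It succeeds if there is a marked increment, the new increment lies in $J$, and the new list has $W\le w_0$. Since that increment is uniform on $J$, the trial samples $Q_0^y$ at scale $\lambda=\sqrt{\ell_0}/|J|$.

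\begin{lemma}\label{base}
Let $\kappa$ be a large enough absolute constant, and put $\theta=\delta_0\omega(z_0)/2$. If $\ell_0$ and then $D$ are large enough, uniformly over the laws in Assumption \ref{A}, then
\[
\sup_y|h_0(y)-\varphi(y)|\le\theta,\qquad \int s^p\,dB_0\le\kappa\delta_0/2.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_0$, and first omit the condition $W\le w_0$. Lists with exactly one mark contribute at most $\lambda\ell(1-\epsilon)^{\ell-1}$ to the density of the value, and this tends to $0$.

Lists with at least two marks contribute a continuous density, whose Fourier transform is $\Phi(u/\sqrt\ell)$ with
\[
\Phi=\sum_{k\ge2}\binom{\ell}{k}(\epsilon\hat\nu)^k\hat\rho^{\,\ell-k}.
\]
Put $a=1-\epsilon+\epsilon|\hat\nu|$. Then $|\Phi|\le\min\{a^\ell,\ell^2|\hat\nu|^2a^{\ell-2}\}$ and $|\Phi-\hat\mu^\ell|\le(\ell+1)(1-\epsilon)^{\ell-1}$. We have $a(t)\le e^{-t^2/C}$ for $|t|\le1$ and $a(t)\le1-1/C$ for $|t|>1$. Moreover $|\hat\nu|^2$ is integrable and $|\hat\mu(t)-1+t^2/2|\le C|t|^p$. These bounds give
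\[
\int|\Phi(u/\sqrt\ell)-e^{-u^2/2}|\,du\to0
\]
uniformly in $\mu$. By Fourier inversion, the density converges uniformly to $\varphi$.

Now restore the condition $W\le w_0$. This lowers the density by at most
\[
\lambda P\Big(\sum_{i\le\ell}|X_i|+\sup_{x\in J}|x|>w_0\sqrt\ell\Big),
\]
which tends to $0$ uniformly in $\mu$ as $D\to\infty$. This proves the first claim, which implies $h_0-\gamma_0\ge\theta$ on $[-z_0,z_0]$.

For the second claim, let $F(y)=1+|y|^p$, so that $s^p\le F(y)+(W/w_0)^p$. Since $F''$ is H\"older continuous of order $p-2$, Lindeberg's replacement argument gives $|EF(S_\ell/\sqrt\ell)-\int F\varphi|\le C\ell^{1-p/2}$. By \eqref{law},
\[
\int s^p\,dB_0\le\int Fe_0+C\ell^{1-p/2}+C\ell^{p/2}/w_0^p.
\]
The first term is at most $c\delta_0$, and the others can be made arbitrarily small.
\end{proof}

\noindent\textbf{Procedure $\mathrm A_0$.} Repeat the trial until it succeeds. The success probability is at least $\theta/\lambda$.

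\medskip
\noindent\textbf{Procedure $\mathrm B_0$.} We first sample $s^pB_0$ at some bounded scale $t$, in two parts.

For lists that are inadmissible or have $|y|>z_0$, use $s\le\prod(1+|x_i|)$. Sample each marked increment from $(1+|x|)^p(\epsilon\nu+\rho)(dx)$, at a bounded scale, and thin.

For the other lists, draw $y$ uniformly from $[-z_0,z_0]$. Failure of a trial is a coin of probability $1-h_0(y)/\lambda$. Apply the factory to this coin with multiplier $\lambda/(\lambda-\gamma_0(y))\le\lambda/\theta$. The product is at most $1-\theta/\lambda$, and the complement of the output is a coin of probability $(h_0-\gamma_0)/(\lambda-\gamma_0)$ at $y$. Thin by this coin and by $\bar y^p(\lambda-\gamma_0(y))$, and then apply $\mathrm A_0$.

It remains to correct the scale. We may assume $t>\kappa\delta_0$. Let $\sigma_0=\int s^p\,dB_0$. Success of the routine just described is a coin of probability $\sigma_0/t$. Use the factory to flip a coin of probability $\sigma_0/(\kappa\delta_0)\le1/2$. On tails, fail. On heads, repeat the routine until it succeeds. This samples $s^pB_0$ at scale $\kappa\delta_0$, and the unconditional mean number of repetitions is $t/(\kappa\delta_0)$. The proof of Proposition \ref{proc} is complete.

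\section{Running time analysis}\label{sec:time}

We bound the cost of Algorithm 1 in three steps.
\begin{enumerate}
\item Opening a block of level $j$ takes $C$ time and $C2^{-j}$ queries on average (Proposition \ref{proc}).
\item Only blocks that come close to the maximum, or close to the boundary before $T_g$, are opened (Lemma \ref{correct}).
\item There are few such blocks, whatever the boundary (Lemma \ref{iso}).
\end{enumerate}

For an integer $L\ge1$, let $I_k=(kL,(k+1)L]$ and $Y_k=\max_{n\in I_k}\{S_n-g(n)\}$, $k\ge0$. For $x\ge0$, let $\mathcal N(L,x)$ denote either of the counts
\[
\#\{k:Y_k\ge M_g-x\}\qquad\text{or}\qquad\#\{k:kL<T_g,\ Y_k\ge-x\}.
\]
We refer to these as the maximum case and the passage case.

\begin{lemma}\label{iso}
Let $g$ be any boundary with $g(n)=\infty$ for $n>H$, where $H\ge2$. In both cases,
\[
E\mathcal N(L,x)\le C(1+x^2/L),
\]
with $C$ independent of $g$, $H$, $L$ and $x$.
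\end{lemma}

\begin{proof}
In the maximum case define the deficit $\chi_k=M_g-Y_k$. In the passage case put $\chi_k=-Y_k$ if $T_g>(k-1)L$, and $\chi_k=\infty$ otherwise. It suffices to bound $f(L,x)=\sum_kP(\chi_k\le x)$. With $L_0$ to be chosen, let
\[
u=\sup_{L\ge L_0}f(L,\sqrt L)\le H.
\]
If intervals are merged in consecutive groups of $q$, the deficit of a merged interval is at most that of each of its members. Taking $q=\lceil\max\{x^2,L_0\}/L\rceil$, we get
\begin{equation}\label{cover}
f(L,x)\le\big\lceil\max\{x^2,L_0\}/L\big\rceil\,u .
\end{equation}
So it is enough to bound $u$.

Fix $L\ge L_0$ and $k\ge1$, and let $\bar I=I_{k-1}\cup I_k\cup I_{k+1}$. Let $O\sqrt L$ be the oscillation of the walk on $[(k-1)L,(k+2)L]$. The Doob and Marcinkiewicz--Zygmund inequalities give $EO^p\le C$. As $p>2$, we can choose $A\ge1$, independent of $L$, with
\[
E[O^2;O>A]\le1/40.
\]
In particular $P(O\le A)\ge1/2$.

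Resample the increments in $\bar I$ independently, and use primes for the resulting walk. Every difference $S_n-S_{n'}$ changes by at most $(O+O')\sqrt L$, and the event $\{T_g>(k-1)L\}$ is unchanged. Hence $\chi_k'\le\chi_k+(O+O')\sqrt L$ in both cases.

\emph{Large oscillation.} If $\chi_k\le\sqrt L$, $O>A$ and $O'\le A$, then $\chi'_k\le3O\sqrt L$. Now $O'$ is independent of the original walk, and $O$ is independent of the new walk, with a law that does not depend on $k$. By \eqref{cover},
\begin{equation}\label{large}
\sum_{k\ge1}P(\chi_k\le\sqrt L,\ O>A)\le2E\big[f(L,3O\sqrt L);O>A\big]\le20u\,E[O^2;O>A]\le\frac u2 .
\end{equation}

\emph{Small oscillation.} Let $\mathcal E$ be the event that the new walk rises by more than $(A+5)\sqrt L$ over $I_{k-1}$, stays within $2\sqrt L$ of $S'_{kL}$ on $I_k$, and falls by more than $(A+5)\sqrt L$ over $I_{k+1}$. By the Berry--Esseen and Kolmogorov inequalities, we can choose $L_0\le C$ so that $P(\mathcal E)\ge1/C$ for all $L\ge L_0$.

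Suppose that $\chi_k\le\sqrt L$, $O\le A$ and $\mathcal E$ all hold, and let $n^*\in I_k$ attain $Y_k$. For every $n\notin\bar I$, including $n=0$,
\[
S'_{n^*}-S'_n>S_{n^*}-S_n+\sqrt L.
\]
In the maximum case, $n^*$ therefore beats every time outside $\bar I$ for the new walk, so $\tau'_g\in\bar I$. In the passage case, $S'_{n^*}>g(n^*)$ and $T'_g>(k-1)L$, so $T'_g\in\bar I$. The event $\mathcal E$ is independent of the original walk, the new walk has the original law, and each time lies in at most three of the sets $\bar I$. Hence
\[
\sum_{k\ge1}P(\chi_k\le\sqrt L,\ O\le A)\le3/P(\mathcal E)\le C.
\]
Adding \eqref{large} and the term $k=0$, we obtain $u\le1+u/2+C$. Since $u$ is finite, it is bounded by a constant.
\end{proof}

The horizon in Algorithm 1 is random, so we also need a bound on rare events.

\begin{lemma}\label{rare}
In the setting of Lemma \ref{iso}, every event $\mathcal E$ satisfies
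\[
E[\mathcal N(L,x);\mathcal E]\le C(1+x^2/L)\,P(\mathcal E)\log H+2/H.
\]
\end{lemma}

\begin{proof}
Since $\mathcal N\le H$, it suffices to show that $\mathcal N$ exceeds $C(1+x^2/L)\log H$ with probability at most $2H^{-2}$.

In the passage case, let $k_0$ be twice the bound of Lemma \ref{iso}, rounded up. The end of the interval in which the count reaches a given number is a stopping time. After it, the remaining count is either zero or the passage count of a fresh walk for a shifted boundary. Lemma \ref{iso} is uniform over boundaries, so Markov's inequality and induction give $P(\mathcal N\ge qk_0)\le2^{-q}$ for all integers $q\ge1$.

In the maximum case, let $M^0=\max_n\{-g(n)\}$ and $t=M^0+\lceil M_g-M^0\rceil$. Raise the boundary by $t$ at all positive times. The walk never crosses the raised boundary, so $\mathcal N(L,x)$ is at most the passage count for that boundary with tolerance $x+1$. With probability at least $1-H^{-3}$ we have $\max_{n\le H}|S_n|\le H^2$, and then $t$ lies in a fixed set of $2H^2+1$ numbers. Take a union bound over this set, with $q=\lceil8\log_2H\rceil$.
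\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Exactness is Lemma \ref{correct}, and step i) has expected cost at most $C$.

We first bound the tail of $\Xi$. The probability that some root of level above $i/2$ is open is at most $C(i+1)^{-4}$. Since $\int W\,dB_j\le w_j\kappa\delta_j\le C$, the other roots contribute to $\Xi$ an amount with mean at most $Cm^{i/4}$. By Markov's inequality,
\begin{equation}\label{xi}
P(\Xi^2>\ell_i)\le C(i+1)^{-4}.
\end{equation}
Let $i_N$ be the least $i\ge0$ with $\ell_{i+1}\ge N$. Then $Ei^*\le i_N+C$, so step ii) takes expected time $O(\log N)$ and makes no queries.

Let $n_j$ be the number of level $j$ blocks that either search opens. The decision to open a block precedes the randomness used to open it. Processing the resulting pieces takes time proportional to their number, which is at most the time spent generating them. By Proposition \ref{proc}, the remaining expected time is at most $C\sum_jEn_j$, and the remaining expected number of queries is at most $C\sum_j2^{-j}En_j$.

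By Lemma \ref{correct}, $n_j\le\mathcal N(\ell_j,4b_j)$. Truncating $g$ at a horizon $H$ leaves $M_g$ and $T_g$ unchanged for all large $H$, by \eqref{horizon}. So Lemma \ref{iso} and Fatou's lemma give
\[
En_j\le Cw_j^2\le C\log(j+2).
\]
The expected number of queries is thus at most $C$, and the levels $j\le i_N$ take expected time at most $C\log N\log\log N$.

A level $j>i_N$ is used only if $i^*=i$ for some $i\ge j$, and this event implies $\Xi^2>\ell_i$. On this event we may truncate $g$ at $H=\ell_{i+1}$. Lemma \ref{rare} and \eqref{xi} give
\[
\sum_{j>i_N}En_j\le C\sum_{i\ge0}(i+1)\Big(\frac{\log(i+2)}{(i+1)^3}+\frac1{\ell_{i+1}}\Big)\le C.
\]
This proves (a).

For (b), the initialization is step i). To find $S_n$, draw any missing values of the $O(\log(n+2))$ roots up to the one containing $n$. Then descend to time $n$, opening at most one block at each level. The bounds follow from Proposition \ref{proc}.
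\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Here we take $p=3$, $K=8$, $J=[-1,1]$, and $\epsilon=1/2$ unless stated otherwise. All boundaries are infinite after time $N$. An exact sampler must be correct for every law allowed by its assumptions.

\begin{proposition}
\begin{enumerate}
\item[(a)] If the variance is only known to lie in $[1/2,1]$, no exact sampler of $M_g$ has an expected number of queries bounded uniformly in $g$ and $N$.
\item[(b)] If queries return unweighted draws from $\rho/(1-\epsilon)$, or if $\epsilon=0$, then every exact sampler of $M_g$ needs at least $N/4$ queries on average in the worst case.
\item[(c)] Every exact sampler of $\tau_g$ needs $\Omega(\log N)$ lookups on average in the worst case.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_0$ put masses $5/48$, $14/48$, $5/48$ on $-2$, $0$, $2$. The corresponding law satisfies Assumption \ref{A}.

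(a) Move a small mass $\eta$ from each of $\pm2$ to $0$. The variance drops to $1-8\eta$, and the law of a query changes by at most $7\eta$ in total variation. Fix $\sigma\in(\sqrt{1-8\eta},1)$. Let $g(n)=\sigma\sqrt{2n\log\log n}$ on an interval $[N_1,N]$, and $g=\infty$ at other positive times. By the law of the iterated logarithm, we can choose $N_1$ and $N$ so that $P(M_g>0)$ is at least $3/4$ for the original law and at most $1/4$ for the new one. Couple the answers to the queries. The two runs then differ with probability at most $7\eta$ times the expected number of queries under the original law. That number is therefore at least $1/(14\eta)$, and $\eta$ is arbitrary.

(b) For unweighted queries, add to $\rho_0$ an atom of mass $\eta$ at $4N$. Adjust the other three masses to preserve the total mass, mean and variance. For small $\eta$ they stay positive and the moment bound holds. Let $g(N)=2N$, and $g=\infty$ at other positive times. The event $\{M_g>0\}$ is impossible under the original law. Under the new law it has probability at least $N\eta/2$, since one increment equal to $4N$ suffices.

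Every finite sequence of answers that avoids the new atom has positive probability under the original law. So the sampler can output a point of this event only after a query has returned the new atom. Each query does so with probability $2\eta$, and Wald's identity gives the bound $N/4$.

For $\epsilon=0$, start from masses $1/8$, $3/4$, $1/8$ on $-2$, $0$, $2$, and put the new atom at $\sqrt2$. Take $g(N)=-2N$ and the event that $M_g$ is irrational. A query returns the new atom with probability at most $2\eta$, and the same argument applies.

(c) Let $g(n^*)=-N$ for a uniformly chosen $n^*\in\{1,\dots,N\}$, and $g=\infty$ at other positive times. Then $\tau_g=n^*$ with probability at least $1-1/N$. Each lookup has at most two possible answers. So the sampler outputs $n^*$ after at most $q$ lookups with probability at most $2^{q+1}/N$. Take $q=\lfloor\log_2N\rfloor-3$.
\end{proof}

\section{Departures from an infinite server queue}\label{sec:queue}

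Consider a stationary $GI/GI/\infty$ queue with interarrival times $a+\sigma X_i\ge0$, where $a,\sigma>0$ are known and the law of $X_i$ satisfies Assumption \ref{A}. The service times are i.i.d.\ and independent of the arrivals. Their distribution function $F$ can be evaluated and inverted at unit cost. Fix $t>0$, and suppose that for a known constant $c_F$,
\begin{equation}\label{service}
F(x)-F(x-t)\le\bar q(x):=\frac{c_F}{(x+2)\log^3(x+2)},\qquad x\ge0.
\end{equation}
This holds for Pareto laws of every positive index.

\begin{theorem}
Under these assumptions, the departures in $(0,t]$ can be sampled exactly, together with the arrival times of the departing customers, in finite expected time.
\end{theorem}

The argument in \cite{BDL} for infinite expected time applies to algorithms that examine past customers one after another. We examine only a sparse set of them.

Number the customers backwards from time $t$. Customer $n\ge0$ arrives at time $t-A_n$, where $A_n=A_0+an+\sigma S_n$. The age $A_0$ is independent of the walk, and equals a uniform fraction of a length-biased interarrival time. It can be sampled by thinning $(1+|x|)^p\mu(dx)$. Given the arrivals, customers depart in $(0,t]$ independently, with probabilities $F(A_n)-F(A_n-t)$.

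Let $\Xi_i$ be the sum of $W\sqrt{\ell_j}$ over all roots of levels $j\le i$, open or sealed. It is determined by step i) of Algorithm 1, and $|S_n|\le\Xi_i$ for $n\le\ell_{i+1}$. Call level $i$ \emph{irregular} if $\sigma\Xi_i>a\ell_i/2$. Define $q_n=1$ if $n\le\ell_0$, or if $n\in(\ell_i,\ell_{i+1}]$ for an irregular level $i$. For all other $n$ we have $A_n\ge an/2$, and we put $q_n=\min\{1,\bar q(an/2)\}$. By \eqref{service}, in every case
\[
F(A_n)-F(A_n-t)\le q_n.
\]

\noindent\textbf{Algorithm 2.} Sampling the departures in $(0,t]$.
\begin{enumerate}
\item[i)] Sample $A_0$, run step i) of Algorithm 1, and find the irregular levels.
\item[ii)] Select each customer $n$ independently with probability $q_n$. Use Poisson thinning outside the initial block and the irregular levels.
\item[iii)] For each selected $n$, obtain $A_n$ from Theorem \ref{main}(b). Retain the customer with probability $(F(A_n)-F(A_n-t))/q_n$.
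\item[iv)] For each retained customer, draw a service time $V_n$ conditioned on $(A_n-t,A_n]$. Output the arrival time $t-A_n$ and the departure time $t-A_n+V_n$.
\end{enumerate}

\begin{proof}[Proof of Theorem 2]
Given $A_0$ and all the records with their expansions, customers are retained independently with probabilities $F(A_n)-F(A_n-t)$. So the output is exact.

Since $\Xi_i\le\Xi+Cb_i$, an irregular level satisfies $i\le C'(1+\log(1+\Xi))$, where $C'$ may also depend on $a$ and $\sigma$. By \eqref{xi}, all irregular levels are found in finite expected time.

By Proposition \ref{proc}, a record of level $j$ has $EW^p\le w_j^p(1+\kappa\delta_j)$. Minkowski's inequality gives $E\,\Xi_i^p\le Cb_i^p$. Hence level $i$ is irregular with probability at most $C'w_i^p\ell_i^{-p/2}$. By Theorem \ref{main}(b), the expected time of the remaining steps is at most a constant times
\[
1+\sum_{i\ge0}(i+1)\,\ell_{i+1}\,w_i^p\,\ell_i^{-p/2}+\sum_{n\ge1}\bar q(an/2)\log(n+2).
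\]
The first series converges because $p>2$, and the second by the form of $\bar q$.
\end{proof}

\end{document}
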